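\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\semic}{\sigma_{\mathrm{sc}}}
\newcommand{\esd}{\textsc{esd}}
\renewcommand{\epsilon}{\varepsilon}

\title[Random graphs with given degrees via a single switching]
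{Spectra of random graphs with given degrees\\ via a single switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the configuration model, or the uniform simple graph, with prescribed degrees of average $1\ll\omega_n\ll n$. Dembo, Lubetzky and Zhang proved that if the empirical law of the degrees, scaled by $\omega_n$, tends to $\nu$, then under uniform integrability and a second moment condition the spectral distribution of the normalized adjacency matrix tends to $\nu\boxtimes\semic$, the free multiplicative convolution of $\nu$ and the semicircle law. We give a short proof of this theorem, which also removes the second moment condition.

The proof handles both models at once. Switching one pair of random edges yields a closed equation for the diagonal of the resolvent, and this equation identifies the limit. No comparison with a matrix of independent entries is needed.
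\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider random graphs on $[n]=\{1,\ldots,n\}$ with prescribed degrees $D_1,\ldots,D_n$, which depend on $n$ and have an even sum
\begin{equation}\label{eq:omega}
M:=\sum_{j=1}^n D_j=(1+o(1))\,n\omega_n\,,\qquad\text{where}\qquad \omega_n\to\infty\,,\quad \omega_n=o(n)\,.
\end{equation}
Attach $D_j$ half-edges to the vertex $j$, label all half-edges by $[M]$, and let $v(e)$ be the vertex of the half-edge $e$. A perfect matching, viewed as an involution $m$ of $[M]$ without fixed points, defines a multigraph with adjacency matrix
\begin{equation}\label{eq:A}
A_{jk}=\#\{e\in[M]:\ v(e)=j,\ v(m(e))=k\}\,.
\end{equation}
The \emph{configuration model} $\sfG_n$ is obtained by taking $m$ uniform among all matchings. If the degrees are \emph{graphical}, that is, realized by some simple graph, we may instead take $m$ uniform among the matchings that produce a simple graph. Each such graph comes from exactly $\prod_j D_j!$ matchings, so the result is the \emph{uniform simple graph} $\sG_n$ with these degrees. In either model, our object is the empirical spectral distribution (\esd)
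\[
\cL_n=\frac1n\sum_{j=1}^n\delta_{\lambda_j}\,,\qquad \lambda_1,\ldots,\lambda_n\ \text{ the eigenvalues of }\ \omega_n^{-1/2}A\,.
\]

For regular graphs of diverging degree, $\cL_n$ tends to the semicircle law $\semic$ on $[-2,2]$. This is due to Dumitriu and Pal~\cite{DP12} for slowly growing degrees and to Tran, Vu and Wang~\cite{TVW13} in general; local laws were later proved in~\cite{BKY17,BHKY20,He24}. For irregular graphs of bounded average degree, Bordenave and Lelarge~\cite{BL10} obtained the limit from local weak convergence. For diverging average degree, Wang, Li and Huang~\cite{WLH24} treated a different matrix, the normalized Laplacian of $\sfG_n$, by the moment method.

The limit of $\cL_n$ for irregular degrees in the regime~\eqref{eq:omega} was found by Dembo, Lubetzky and Zhang~\cite{DLZ21}, and theirs is the only earlier proof that we know. After erasing multiple edges and rounding the degrees to finitely many values, it links $\sfG_n$ through three intermediate multigraphs to a graph with independent edges. That graph is compared by moments with a Gaussian matrix, to which asymptotic freeness applies. A separate coupling of two switch chains, which relies on their irreducibility, then carries the result from $\sfG_n$ to $\sG_n$.

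The proof given here works directly with the resolvent of the graph and needs none of these steps. It uses one switching, the resolvent identity and the Cauchy--Schwarz inequality. Free probability enters only through the description of the limit by its $S$-transform.

\subsection{The limiting ESD}\label{sec:intro-1}

Put $\hat D_j=D_j/\omega_n$. We assume that these normalized degrees are uniformly integrable:
\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\,\limsup_{n\to\infty}\ \frac1n\sum_{j=1}^n\hat D_j\one_{\{\hat D_j>K\}}=0\,.
\end{equation}

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:omega} and~\eqref{eq:UI}, and that $\frac1n\sum_j\delta_{\hat D_j}$ has a weak limit $\nu$.
\begin{enumerate}[(a)]
\item For the configuration model $\sfG_n$, the \esd\ $\cL_n$ converges weakly, in probability, to $\nu\boxtimes\semic$.
\item If the degrees are graphical, this is also true for the uniform simple graph $\sG_n$.
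\end{enumerate}
\end{theorem}

This is~\cite[Theorem~1.1]{DLZ21}, with its additional hypothesis $\frac1n\sum_j\hat D_j^2=o(\sqrt{n/\omega_n})$ removed.

We recall the meaning of $\boxtimes$; all measures in this paragraph are probability measures other than $\delta_0$. For $\varphi$ on $\RR_+=[0,\infty)$, the function
\[
\Psi_\varphi(t)=\int\frac{tx}{1-tx}\,d\varphi(x)
\]
is an increasing bijection from $(-\infty,0)$ onto $(\varphi(\{0\})-1,0)$. On the latter interval the $S$-transform is $S_\varphi(w)=\frac{1+w}{w}\Psi_\varphi^{-1}(w)$. For two measures on $\RR_+$, the measure $\varphi\boxtimes\varphi'$ on $\RR_+$ is characterized by $S_{\varphi\boxtimes\varphi'}(w)=S_\varphi(w)S_{\varphi'}(w)$ for $w<0$ near $0$, see~\cite{BV93}. Write $\psi^{(2)}$ for the image of a measure $\psi$ under $x\mapsto x^2$. If $\psi$ is symmetric, then $\varphi\boxtimes\psi$ is the symmetric measure with $(\varphi\boxtimes\psi)^{(2)}=\varphi\boxtimes\psi^{(2)}\boxtimes\varphi$, see~\cite[Theorem~7 and Lemma~8]{AP09}. The $S$-transform of the Marchenko--Pastur law $\semic^{(2)}$ is $1/(1+w)$. Thus $\mu=\nu\boxtimes\semic$ is the symmetric measure for which
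\begin{equation}\label{eq:S}
S_{\mu^{(2)}}(w)=\frac{S_\nu(w)^2}{1+w}\qquad\text{for all $w<0$ near $0$}\,.
\end{equation}
In Theorem~\ref{thm:main} we have $\int x\,d\nu=1$, by~\eqref{eq:omega} and~\eqref{eq:UI}, so $\nu\ne\delta_0$.

\begin{remark}\label{rem:UI}
Part (b) fails without~\eqref{eq:UI}. For $1\ll k\ll n$, give $k$ vertices degree $n-1$ and the others degree $k$. Then $\omega_n\sim2k$ and $\nu=\delta_{1/2}$. There is only one simple graph with these degrees, and its adjacency matrix has rank at most $k+1$, so $\cL_n$ tends to $\delta_0$.
\end{remark}

\begin{remark}\label{rem:loops}
In~\eqref{eq:A} a loop adds $2$ to the diagonal. The theorem is the same if it adds $1$. Indeed, take any $K>0$. At most $K$ loops are expected on the vertices of $\sfG_n$ of degree at most $K$, since $\sum_{j:D_j\le K}\binom{D_j}{2}/(M-1)\le K$, and there are at most $M/K$ other vertices. With $K=\sqrt M$, we see that changing the convention perturbs $A$ by a matrix of expected rank at most $2\sqrt M=o(n)$. By interlacing, this does not affect the limit.
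\end{remark}

\subsection{An equation for the resolvent}\label{sec:intro-2}

The theorem follows from two propositions, as shown in~\S\ref{sec:conv}. The first, proved in~\S\ref{sec:switch}, holds for every degree sequence and contains all of the probability in the argument.

\begin{proposition}\label{prop:switch}
Let $A$ be the adjacency matrix of $\sfG_n$ or of $\sG_n$, let $\omega=M/n>0$ and $\hat D_j=D_j/\omega$. For $z=\ii\eta$ with $\eta\ge1$, define
\begin{equation}\label{eq:R}
G=(\omega^{-1/2}A-z)^{-1}\,,\qquad g=\frac1n\sum_{j=1}^n\hat D_jG_{jj}\,,\qquad R_j=1+(z+\hat D_j\,g)\,G_{jj}\,.
\end{equation}
There is an absolute constant $C$ such that, for every $K\ge1$,
\begin{equation}\label{eq:main-bound}
\EE\Big[\frac1n\sum_{j=1}^n|R_j|\Big]\le C\epsilon^{1/4}\,,\qquad\text{where}\quad
\epsilon=\frac1\omega+\frac{K^2\omega}{n}+\frac1n\sum_{j=1}^n\hat D_j\one_{\{\hat D_j>K\}}\,.
\end{equation}
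\end{proposition}

\begin{remark}\label{rem:credit}
Switchings are a classical tool for graphs with given degrees; see, e.g., McKay~\cite{McK81}. Their use for the resolvent of random regular graphs is due to Bauerschmidt, Knowles and Yau~\cite{BKY17}. Closest to our argument are the discrete integration by parts of Bauerschmidt, Huang, Knowles and Yau~\cite[\S3]{BHKY20} and its use by He~\cite[\S4]{He24}, both for regular graphs. These works also estimate the defect in a self-consistent equation by multiplying it by its conjugate before integrating by parts, as was done for independent entries in~\cite{HKR18,LS18}; this makes a separate concentration bound unnecessary. We borrow both ideas. The point added here is that, for a global law, one may average over \emph{both} switched edges. Then every error is controlled by $\|G\|\le1$, with no regularity, no bound on the maximal degree, and no prior estimate on the entries of $G$.
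\end{remark}

The second proposition, proved in~\S\ref{sec:limit}, rewrites~\eqref{eq:S} in terms of the Stieltjes transform $s_\mu(z)=\int(t-z)^{-1}d\mu(t)$. The equations in it are known. They appear in~\cite[\S4]{DLZ21} in the study of the limiting density, and, in an equivalent form, in the work of Nadakuditi and Newman~\cite{NN13} on graphs with given expected degrees.

\begin{proposition}\label{prop:limit}
Let $\nu$ be a probability measure on $\RR_+$ of mean one, and let $\mu=\nu\boxtimes\semic$. For every large enough $\eta$ there is $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
s_\mu(\ii\eta)=\frac{\ii(1-\gamma^2)}{\eta}\,,\qquad
\gamma=\int\frac{x}{\eta+\gamma x}\,d\nu(x)\,,\qquad
\eta\gamma>\frac12\,.
\end{equation}
\end{proposition}

\section{Convergence of the ESD: Proof of Theorem~\ref{thm:main}}\label{sec:conv}

We use the continuity theorem for Stieltjes transforms in the following familiar form.

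\begin{lemma}\label{lem:cont}
Let $\mu_n$ be random probability measures on $\RR$, and let $\mu$ be a deterministic one. If $s_{\mu_n}(\ii\eta)\to s_\mu(\ii\eta)$ in probability for every large $\eta$, then $\mu_n\to\mu$ weakly, in probability.
\end{lemma}

\begin{proof}
Every subsequence has a further one along which, almost surely, the convergence holds at all large rational $\eta$. The Stieltjes transform of any vague limit point then agrees with $s_\mu$ at these points, hence on the upper half-plane by analyticity. So $\mu$ is the only vague limit point, and since it has mass one the convergence is weak.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
The argument is the same for (a) and (b). Replacing $\omega_n$ by $M/n$ multiplies the normalized degrees and the eigenvalues by deterministic factors that tend to $1$, so we may assume $\omega_n=M/n$. Then $\frac1n\sum_j\hat D_j=1$.

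Let $\mu=\nu\boxtimes\semic$. Fix a large $\eta\ge1$, take $\gamma$ from Proposition~\ref{prop:limit}, and use the notation~\eqref{eq:R} with $z=\ii\eta$. Letting $n\to\infty$ and then $K\to\infty$ in~\eqref{eq:main-bound} gives
\begin{equation}\label{eq:r}
r_n:=\frac1n\sum_{j}|R_j|\longrightarrow0\qquad\text{in probability}\,.
\end{equation}
We claim that $g\to\ii\gamma$ in probability. The definition of $R_j$ can be rearranged as
\[
G_{jj}=\ii\,\frac{1-R_j+\hat D_j(g-\ii\gamma)G_{jj}}{\eta+\gamma\hat D_j}\,.
\]
Multiply by $\hat D_j/n$, sum over $j$, and use $|G_{jj}|\le1/\eta$ to get
\begin{equation}\label{eq:stab}
|g-\ii\gamma|\le|\gamma_n-\gamma|+\frac{r_n}{\gamma}+\theta_n|g-\ii\gamma|\,,
\end{equation}
where
\[
\gamma_n=\frac1n\sum_j\frac{\hat D_j}{\eta+\gamma\hat D_j}\,,\qquad
\theta_n=\frac1n\sum_j\frac{\hat D_j^2}{\eta(\eta+\gamma\hat D_j)}=\frac{1-\eta\gamma_n}{\eta\gamma}\,.
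\]
Since $x\mapsto x/(\eta+\gamma x)$ is bounded and continuous on $\RR_+$, \eqref{eq:gamma} shows that $\gamma_n\to\gamma$ and $\theta_n\to(\eta\gamma)^{-1}-1<1$. The claim now follows from~\eqref{eq:r} and~\eqref{eq:stab}.

Finally, $\frac1n\sum_jR_j=1+\ii\eta\,s_{\cL_n}(\ii\eta)+g^2$. Hence $s_{\cL_n}(\ii\eta)\to\ii(1-\gamma^2)/\eta=s_\mu(\ii\eta)$ in probability, and Lemma~\ref{lem:cont} applies.
\end{proof}

\section{Switching two random edges: Proof of Proposition~\ref{prop:switch}}\label{sec:switch}

The matrix $G$ is symmetric and $\|G\|\le1/\eta\le1$. In particular,
\begin{equation}\label{eq:trivial}
\sum_j|G_{jk}|^2\le1\quad\text{for all }k\,,\qquad |g|\le1\,,\qquad |R_j|\le2+\hat D_j\,.
\end{equation}
The left side of~\eqref{eq:main-bound} is therefore at most $3$, and we may assume $\epsilon\le1$, so that $\omega\ge1$. Let $L=\{j:\hat D_j\le K\}$ and $\rho=\frac1n\sum_{j\notin L}\hat D_j$. We write $\EE[X;E]$ for $\EE[X\one_E]$, and constants in $O(\cdot)$ are absolute.

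\medskip\noindent
\textbf{Step I: The switching.}
Let $\Omega$ be the set of matchings allowed in the model at hand, and let $(m,e,f)$ be uniform on $\Omega\times[M]^2$. Set
\[
a=v(e)\,,\qquad b=v(m(e))\,,\qquad c=v(f)\,,\qquad d=v(m(f))\,.
\]
Given $m$, the pairs $(a,b)$ and $(c,d)$ are independent, and each equals $(j,k)$ with probability $A_{jk}/M$. So each of the four vertices equals $j$ with probability $\hat D_j/n$, and lies outside $L$ with probability $\rho$.

Let $m'=\tau m\tau$, where $\tau$ exchanges $e$ and $f$. Unless $f=m(e)$, this replaces the edges $ab$ and $cd$ by $ad$ and $cb$, so that $m'(e)=m(f)$ and the adjacency matrix of $m'$ is
\begin{equation}\label{eq:Aprime}
A'=A-\bp\bq^{\mathsf T}-\bq\bp^{\mathsf T}\,,\qquad \bp=\be_a-\be_c\,,\quad \bq=\be_b-\be_d\,,
\end{equation}
where $(\be_j)$ is the standard basis. (This includes the case $e=f$, in which nothing changes.) Define the bad event
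\[
\cB=\{f=m(e)\}\cup\{m'\notin\Omega\}\,.
\]
The map $(m,e,f)\mapsto(m',e,f)$ is an involution of $\cB^c$, and it turns $(A,a,b)$ into $(A',a,d)$. Hence, for every function $F$,
\begin{equation}\label{eq:switch}
\EE[F(A,a,b);\cB^c]=\EE[F(A',a,d);\cB^c]\,.
\end{equation}

We define the symmetric matrix $A'$ by~\eqref{eq:Aprime} on $\cB$ as well, and mark with a prime any quantity computed from $A'$ in place of $A$. By the resolvent identity,
\begin{equation}\label{eq:res}
G'-G=\omega^{-1/2}\,G(\bp\bq^{\mathsf T}+\bq\bp^{\mathsf T})G'\,,\qquad\text{so}\qquad \|G'-G\|\le4\eta^{-2}\omega^{-1/2}\,.
\end{equation}

\medskip\noindent
\textbf{Step II: The bad event.}
We show that
\begin{equation}\label{eq:bad}
\PP(\cB)\le4\epsilon\,,\qquad \sqrt\omega\,\EE[|G_{ab}|;\cB]\le2\sqrt\epsilon\,.
\end{equation}
For $\sfG_n$ both bounds are immediate from $\PP(\cB)=1/M\le1/\omega$.

For $\sG_n$, let $N[j]$ consist of $j$ and its neighbors. If $d\notin N[a]$ and $c\notin N[b]$, then $f\ne m(e)$, and $ad$, $cb$ are two distinct new edges, neither of them a loop; so $\cB$ does not occur. A vertex of $L$ has at most $K\omega$ neighbors, and $d$ equals any given vertex of $L$ with probability at most $K/n$. As $a$ and $d$ are independent given $m$,
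\[
\PP(d\in N[a])\le2\rho+(K\omega+1)K/n\le2\epsilon\,,
\]
and the same holds for $\PP(c\in N[b])$. This is the first bound in~\eqref{eq:bad}. The second follows by Cauchy--Schwarz, because $A_{jk}\le1$ and~\eqref{eq:trivial} give
\[
\omega\,\EE\big[|G_{ab}|^2\,\big|\,m\big]=\frac1n\sum_{j,k}A_{jk}|G_{jk}|^2\le1\,.
\]

\medskip\noindent
\textbf{Step III: The resolvent along the new edge.}
Let $x\in\{a,b\}$ and $y\in\{c,d\}$. These two vertices are independent given $m$, so by~\eqref{eq:trivial},
\[
\EE\big[|G_{xy}|^2;x\in L\big]\le\frac Kn\,\EE\sum_j|G_{jy}|^2\le\frac Kn\,.
\]
By Cauchy--Schwarz it follows that
\begin{equation}\label{eq:off}
\EE|G_{xy}|\le\sqrt{K/n+\rho}\le\sqrt\epsilon\,,\qquad
\sqrt\omega\,\EE[|G_{ad}|;a\in L]\le\sqrt{K\omega/n}\le\sqrt\epsilon\,.
\end{equation}
Applying~\eqref{eq:switch}, and then~\eqref{eq:res}--\eqref{eq:off}, we also get
\begin{equation}\label{eq:edge}
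\EE|G_{ab}|\le\PP(\cB)+\EE|G'_{ad}|=O(\sqrt\epsilon)\,.
\end{equation}
Now the $(a,d)$ entry of the identity in~\eqref{eq:res} reads
\[
\sqrt\omega\,G'_{ad}=\sqrt\omega\,G_{ad}+(G_{aa}-G_{ac})(G'_{bd}-G'_{dd})+(G_{ab}-G_{ad})(G'_{ad}-G'_{cd})\,.
\]
The main term on the right is $-G_{aa}G'_{dd}$. More precisely, $Z:=\sqrt\omega\,G'_{ad}+G_{aa}G_{dd}$ satisfies
\[
|Z|\le\sqrt\omega\,|G_{ad}|+|G_{bd}|+2\big(|G_{ac}|+|G_{ab}|+|G_{ad}|\big)+2\|G'-G\|\,,
\]
and so~\eqref{eq:res}, \eqref{eq:off} and~\eqref{eq:edge} yield
\begin{equation}\label{eq:Z}
\EE[|Z|;a\in L]=O(\sqrt\epsilon)\,.
\end{equation}

\medskip\noindent
\textbf{Step IV: Testing $R_j$ against its conjugate.}
Let
\[
\phi_j=\one_{\{j\in L\}}\,\frac{\overline{R_j}}{1+\hat D_j}\,.
\]
Since $|R'_j-R_j|\le(\eta+2\hat D_j)\|G'-G\|$, we have by~\eqref{eq:trivial} and~\eqref{eq:res} that
\begin{equation}\label{eq:phi}
|\phi_j|,\,|\phi'_j|\le2\,,\qquad |\phi_j-\phi'_j|\le8\,\omega^{-1/2}\,.
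\end{equation}
The definition of $G$ gives $1+zG_{jj}=\omega^{-1/2}\sum_kA_{jk}G_{jk}$. As $M=n\omega$, we obtain
\begin{align*}
\frac1n\sum_j\phi_j(1+zG_{jj})&=\EE\big[\phi_a\sqrt\omega\,G_{ab}\,\big|\,m\big]\,,\\
\frac1n\sum_j\phi_j\hat D_j\,g\,G_{jj}&=\EE\big[\phi_aG_{aa}G_{dd}\,\big|\,m\big]\,.
\end{align*}
Add these identities and take expectations. On $\cB^c$, the identity~\eqref{eq:switch} lets us replace $\phi_a\sqrt\omega\,G_{ab}$ by $\phi'_a\sqrt\omega\,G'_{ad}=\phi'_a(Z-G_{aa}G_{dd})$. Therefore
\begin{align*}
\EE\Big[\frac1n\sum_{j\in L}\frac{|R_j|^2}{1+\hat D_j}\Big]
&=\EE\big[\phi_a(\sqrt\omega\,G_{ab}+G_{aa}G_{dd})\big]\\
&=\EE\big[\phi'_aZ+(\phi_a-\phi'_a)G_{aa}G_{dd}\,;\cB^c\big]\\
&\qquad+\EE\big[\phi_a(\sqrt\omega\,G_{ab}+G_{aa}G_{dd})\,;\cB\big]=O(\sqrt\epsilon)\,,
\end{align*}
by~\eqref{eq:bad}, \eqref{eq:Z} and~\eqref{eq:phi}. Since $\frac1n\sum_j(1+\hat D_j)=2$, Cauchy--Schwarz gives $\EE[\frac1n\sum_{j\in L}|R_j|]=O(\epsilon^{1/4})$. For $j\notin L$ we have $|R_j|\le3\hat D_j$, so these vertices add at most $3\rho\le3\epsilon$. This proves~\eqref{eq:main-bound}. \qed

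\section{Stieltjes transform of the limit: Proof of Proposition~\ref{prop:limit}}\label{sec:limit}

Define $\gamma=\gamma(\eta)>0$ by
\[
\gamma^2=\int\frac{t^2}{\eta^2+t^2}\,d\mu(t)=-\Psi_{\mu^{(2)}}(-\eta^{-2})\,.
\]
As $\mu$ is symmetric, $s_\mu(\ii\eta)=\int\frac{\ii\eta}{\eta^2+t^2}\,d\mu(t)=\ii(1-\gamma^2)/\eta$, which is the first assertion in~\eqref{eq:gamma}.

Next, $\gamma\to0$ as $\eta\to\infty$, so for large $\eta$ we may use~\eqref{eq:S} at $w=-\gamma^2$. By the definition of the $S$-transform, it says that
\[
\Psi_\nu^{-1}(w)^2=w\,\Psi_{\mu^{(2)}}^{-1}(w)=\gamma^2/\eta^2\,.
\]
Since $\Psi_\nu^{-1}(w)<0$, we conclude that
\[
-\gamma^2=\Psi_\nu(-\gamma/\eta)=-\int\frac{\gamma x}{\eta+\gamma x}\,d\nu(x)\,,
\]
which is the second assertion. Finally, by dominated convergence,
\[
\eta\gamma=\int\frac{x}{1+\gamma x/\eta}\,d\nu(x)\longrightarrow\int x\,d\nu(x)=1\qquad\text{as }\eta\to\infty\,,
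\]
which gives the third. \qed

\end{document}
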